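\documentclass[a4paper,12pt,leqno]{article}

\usepackage[top=1.05in, bottom=1.05in, left=1.3in, right=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\ESO}{\mathrm{ESO}}
\newcommand{\EXC}{\mathrm{EXC}}
\newcommand{\INC}{\mathrm{INC}}

\title{A Short Proof that $k$-ary Exclusion Logic\\
Captures $k$-ary Existential Second Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

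\begin{document}
\maketitle

\begin{abstract}
R\"onnholm proved that every sentence of $k$-ary existential second order logic, $\ESO[k]$, is equivalent to a sentence of $k$-ary exclusion logic, $\EXC[k]$. We give a short proof of this theorem for all $k\geq 1$ and all models. Each literal containing a quantified relation symbol becomes an equality with fresh variables, and the variables of opposite literals are kept apart by exclusion atoms. The proof needs no auxiliary operators, and the only result on team semantics that it uses is the flatness of first order logic. We also shorten R\"onnholm's translation from $\ESO[k]$ to $k$-ary inclusion logic with strict semantics.

\medskip
Keywords: exclusion logic, inclusion logic, team semantics, existential second order logic, arity, expressive power.
\end{abstract}


\section{Introduction}

\emph{Team semantics}, which goes back to Hodges \cite{Hodges97}, evaluates a formula in a set of assignments, called a \emph{team}. An atomic formula can then compare different assignments, as the dependence atoms of V\"a\"an\"anen \cite{Vaananen07} do. The \emph{exclusion atom} $\vec t_1\mid\vec t_2$ of Galliani \cite{Galliani12} states that no value of $\vec t_1$ in the team is also a value of $\vec t_2$. Adding these atoms to first order logic gives \emph{exclusion logic}, and allowing only tuples of length at most $k$ gives its fragment $\EXC[k]$.

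By \cite{Galliani12,Vaananen07}, sentences of exclusion logic have the expressive power of existential second order logic, $\ESO$. R\"onnholm showed that this correspondence holds for each arity separately. He translated $\EXC[k]$ to $\ESO[k]$ in \cite{Ronnholm18}. The converse is the main theorem of \cite{Ronnholm19}, and we are not aware of any other proof of it.

That proof stores each quantified relation and its complement in the team, and translates a literal by an exclusion atom that consults the stored values. Since a disjunction splits the team, the values have to be restored at every disjunction. For this purpose a \emph{unifying disjunction} is built from a \emph{unifier}, which in turn rests on the definability of the \emph{universal inclusion quantifier} in exclusion logic. Empty and full relations are marked by label variables, and one-element models get a separate sentence. The translation is then verified by two structural inductions.

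We avoid the problem with disjunctions by keeping the exclusion atoms outside them. Take a sentence in prenex form, and replace each literal $P\vec t$ or $\neg P\vec t$, where $P$ is quantified, by an equality $\vec y=\vec t$ with its own existentially quantified tuple $\vec y$. We read a value of $\vec y$ as a promise that this value lies inside $P$ or outside $P$, according to the sign of the literal. Some relation keeps all the promises exactly when no tuple is promised both ways. This is a conjunction of $k$-ary exclusion atoms, which we state once, for the whole team. The rest of the formula is first order, so it can be checked one assignment at a time. Since $\vec y$ must always have a value, the method needs $P$ to be neither empty nor full. We remove these two cases beforehand by substitution, which also takes care of one-element models.

Several ingredients have earlier sources. A quantifier prefix followed by a first order formula and a conjunction of atoms is the form used for dependence logic by V\"a\"an\"anen \cite{Vaananen07} and, with bounded arities, by Durand and Kontinen \cite{Durand12}. In the model-checking games for $\ESO$ of Hoelzel and Wilke \cite{Hoelzel21}, which build on Gr\"adel \cite{Gradel13}, a strategy may not use opposite literals on the same tuple, and the relations are read off from the positive literals that it uses. Our exclusion atoms express this same consistency condition. The choice of a fixed default value for tuples outside a relation appears already in \cite{Ronnholm19}. Our contribution is the translation that combines these ideas within arity~$k$.

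Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:exc} proves the main theorem. Section~\ref{sec:inc}, which is not needed for that proof, treats inclusion logic with strict semantics.


\section{Preliminaries}\label{sec:prelim}

\subsection{Syntax and team semantics for $\FO$}

Fix $k\geq 1$ and an arbitrary vocabulary. The universe $M$ of a model $\M$ may be any nonempty set. First order formulas are written in negation normal form, so they are built from literals by $\wedge$, $\vee$, $\exists$ and $\forall$. For tuples of terms, $\vec t=\vec t\,'$ abbreviates $\bigwedge_i t_i=t_i'$ and $\vec t\neq\vec t\,'$ abbreviates $\bigvee_i\neg\, t_i=t_i'$. We write $\M\vDash_s\varphi$ for truth under an assignment $s$ in Tarski semantics.

A \emph{team} $X$ is a set of assignments into $M$ that have the same domain. For a tuple $\vec t$ of terms and a function $F:X\to\mathcal{P}(M)\setminus\{\emptyset\}$, let
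\[
  X(\vec t\,):=\{s(\vec t\,): s\in X\},\qquad
  X[F/x]:=\{s[a/x]: s\in X,\ a\in F(s)\}.
\]
When $F$ has the constant value $M$, we write $X[M/x]$.

\begin{definition}\label{def:semantics}
For a team $X$ whose domain contains the free variables of the formula in question, we define:
\begin{itemize}
\item $\M\vDash_X\lambda$, for a literal $\lambda$, iff $\M\vDash_s\lambda$ for all $s\in X$.
\item $\M\vDash_X\psi\wedge\theta$ iff $\M\vDash_X\psi$ and $\M\vDash_X\theta$.
\item $\M\vDash_X\psi\vee\theta$ iff $X=Y\cup Y'$ for some $Y,Y'$ with $\M\vDash_Y\psi$ and $\M\vDash_{Y'}\theta$.
\item $\M\vDash_X\exists x\,\psi$ iff $\M\vDash_{X[F/x]}\psi$ for some $F:X\to\mathcal{P}(M)\setminus\{\emptyset\}$.
\item $\M\vDash_X\forall x\,\psi$ iff $\M\vDash_{X[M/x]}\psi$.
\end{itemize}
For a sentence $\varphi$, the notation $\M\vDash\varphi$ means $\M\vDash_{\{\emptyset\}}\varphi$.
\end{definition}

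This is \emph{lax} semantics. In \emph{strict} semantics, $Y$ and $Y'$ must be disjoint and the values of $F$ must be singletons. Everything in Sections~\ref{sec:prelim} and~\ref{sec:exc} holds for both. The following standard fact is a direct induction on formulas.

\begin{proposition}[\cite{Vaananen07}, Flatness]
If $\varphi$ is first order, then $\M\vDash_X\varphi$ iff $\M\vDash_s\varphi$ for all $s\in X$.
\end{proposition}

\subsection{Inclusion and exclusion logics}

\begin{definition}
For tuples $\vec t_1,\vec t_2$ of terms of the same length, let
\begin{align*}
  \M\vDash_X\vec t_1\mid\vec t_2 \quad&\text{iff}\quad X(\vec t_1)\cap X(\vec t_2)=\emptyset,\\
  \M\vDash_X\vec t_1\subseteq\vec t_2 \quad&\text{iff}\quad X(\vec t_1)\subseteq X(\vec t_2).
\end{align*}
The logics $\EXC[k]$ and $\INC[k]$ extend $\FO$ by unnegated atoms of the first and the second kind, respectively, with tuples of length at most $k$.
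\end{definition}

We record two immediate consequences of the definitions. The empty team satisfies every formula, and it is the only proper subteam of $\{\emptyset\}$. So for sentences,
\begin{equation}\label{eq:or}
  \M\vDash\varphi\vee\psi \quad\text{iff}\quad \M\vDash\varphi\ \text{ or }\ \M\vDash\psi.
\end{equation}
Next, let $\Q$ be a string of first order quantifiers. A \emph{$\Q$-team} is a team obtained from $\{\emptyset\}$ by reading $\Q$ from left to right, passing from $X$ to $X[M/x]$ at $\forall x$ and to some $X[F/x]$ at $\exists x$. This notion depends only on the universe $M$. For a sentence $\Q\,\psi$, the quantifier clauses say that
\begin{equation}\label{eq:prefix}
  \M\vDash\Q\,\psi \quad\text{iff}\quad \M\vDash_X\psi\ \text{ for some $\Q$-team }X.
\end{equation}

\subsection{Existential second order logic}

An \emph{$\ESO[k]$-sentence} has the form $\Phi=\exists P_1\dots\exists P_n\,\delta$, where $n\geq 0$, $\delta$ is a first order sentence and the $P_i$ are relation symbols of arity at most $k$. We assume that every $P_i$ is exactly $k$-ary, since a shorter atom $P_i\vec t$ can be padded to $\exists v\,P_i\vec t\,v\dots v$ with a fresh variable $v$.

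A \emph{witness} for $\Phi$ in $\M$ is a list of relations $A_1,\dots,A_n\subseteq M^k$ such that $\M[\vec A/\vec P]\vDash\delta$, where $\M[\vec A/\vec P]$ expands $\M$ by interpreting each $P_i$ as $A_i$. The witness is \emph{proper} if none of its relations is $\emptyset$ or $M^k$. For $n=0$ this condition is vacuous.


\section{The expressive power of $\EXC[k]$}\label{sec:exc}

We first show that it is enough to deal with proper witnesses, and then give the translation.

\subsection{Removing empty and full relations}

\begin{lemma}\label{lem:proper}
For every $\ESO[k]$-sentence $\Phi$ there is a finite nonempty set $S$ of $\ESO[k]$-sentences such that, for every model $\M$:
\begin{enumerate}
\item[\textup{(a)}] if $\M\vDash\Psi$ for some $\Psi\in S$, then $\M\vDash\Phi$;
\item[\textup{(b)}] if $\M\vDash\Phi$, then some $\Psi\in S$ has a proper witness in $\M$.
\end{enumerate}
\end{lemma}

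\begin{proof}
To \emph{make $P_i$ full}, delete $\exists P_i$ and replace each atom $P_it_1\dots t_k$ by $t_1=t_1$. To \emph{make $P_i$ empty}, do the same with $\neg\,t_1=t_1$ and cancel double negations. Let $S$ consist of all sentences obtained from $\Phi$ by making each $P_i$ full, making it empty, or leaving it alone.

A witness for $\Psi\in S$ becomes a witness for $\Phi$ when we insert $M^k$ or $\emptyset$ for the deleted symbols. This proves (a). Given a witness $\vec A$ for $\Phi$, make $P_i$ full if $A_i=M^k$ and empty if $A_i=\emptyset$. The remaining relations form a proper witness for the resulting sentence. This proves (b).
\end{proof}

\subsection{Translation from $\ESO[k]$ to $\EXC[k]$}

\begin{theorem}[R\"onnholm \cite{Ronnholm19}]\label{thm:main}
Every $\ESO[k]$-sentence $\Phi$ has the same models as some $\EXC[k]$-sentence $\varphi$.
\end{theorem}

\begin{proof}
Consider any $\ESO[k]$-sentence $\Psi$, and write it in prenex form
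\[
  \Psi=\exists P_1\dots\exists P_n\,\Q\,\theta,
\]
where $\theta$ is built from literals by $\wedge$ and $\vee$. Let $\lambda_1,\dots,\lambda_r$ be those of these literals that contain some $P_i$, so that $\lambda_j$ is of the form $P_i\vec t_j$ or $\neg P_i\vec t_j$. Let $C$ be the set of pairs $(j,l)$ such that $\lambda_j=P_i\vec t_j$ and $\lambda_l=\neg P_i\vec t_l$ for the same $i$. Take $k$-tuples $\vec y_1,\dots,\vec y_r$ of fresh variables, all distinct. Let $\theta'$ be $\theta$ with each $\lambda_j$ replaced by $\vec y_j=\vec t_j$, and define the $\EXC[k]$-sentence
\[
  \Psi^*:=\ \Q\,\exists\vec y_1\dots\exists\vec y_r\,
  \Bigl(\theta'\wedge\bigwedge_{(j,l)\in C}\vec y_j\mid\vec y_l\Bigr).
\]
An empty conjunction is omitted. We write $\Q'$ for the prefix $\Q\,\exists\vec y_1\dots\exists\vec y_r$.

Whenever relations $A_1,\dots,A_n\subseteq M^k$ have been chosen, we put
\[
  \M':=\M[\vec A/\vec P]
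  \qquad\text{and}\qquad
  B_j:=\begin{cases}
    A_i & \text{if }\lambda_j=P_i\vec t_j,\\
    M^k\setminus A_i & \text{if }\lambda_j=\neg P_i\vec t_j.
  \end{cases}
\]
Thus $\M'\vDash_s\lambda_j$ iff $s(\vec t_j)\in B_j$.

\begin{claim}\label{c1}
If $\M\vDash\Psi^*$, then $\M\vDash\Psi$.
\end{claim}

By \eqref{eq:prefix}, some $\Q'$-team $X$ satisfies $\theta'$ and all the exclusion atoms. Let
\[
  A_i:=\bigcup\,\{X(\vec y_j):\lambda_j=P_i\vec t_j\}.
\]
Then $X(\vec y_j)\subseteq B_j$ for every $j$. For positive $\lambda_j$ this holds by the definition of $A_i$, and for negative $\lambda_j$ it holds by the exclusion atoms.

Let $s\in X$. If $s(\vec y_j)=s(\vec t_j)$, then $s(\vec t_j)\in B_j$, and so $\M'\vDash_s\lambda_j$. We have $\M\vDash_s\theta'$ by flatness, and $\wedge$ and $\vee$ are monotone, so $\M'\vDash_s\theta$. Now flatness and \eqref{eq:prefix} give $\M'\vDash\Q'\theta$. This sentence is first order and its quantifiers $\exists\vec y_j$ are vacuous. Hence $\M'\vDash\Q\,\theta$, and $\M\vDash\Psi$.

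\begin{claim}\label{c2}
If $\Psi$ has a proper witness in $\M$, then $\M\vDash\Psi^*$.
\end{claim}

Let $\vec A$ be a proper witness. Then every $B_j$ is nonempty, and we fix $\vec b_j\in B_j$. By \eqref{eq:prefix} there is a $\Q$-team $Y$ with $\M'\vDash_Y\theta$. Extend each $s\in Y$ to an assignment $s'$ by
\[
  s'(\vec y_j):=\begin{cases}
    s(\vec t_j) & \text{if } s(\vec t_j)\in B_j,\\
    \vec b_j & \text{otherwise.}
  \end{cases}
\]
Then $X:=\{s':s\in Y\}$ is a $\Q'$-team with $X(\vec y_j)\subseteq B_j$ for every $j$. It satisfies the exclusion atoms, because $B_j\cap B_l=\emptyset$ for $(j,l)\in C$.

Let $s\in Y$. If $\M'\vDash_s\lambda_j$, then $s'$ satisfies $\vec y_j=\vec t_j$. We have $\M'\vDash_s\theta$ by flatness, so $\M\vDash_{s'}\theta'$ by monotonicity. Now flatness and \eqref{eq:prefix} give $\M\vDash\Psi^*$.

\medskip

To finish the proof, let $S$ be the set given by Lemma~\ref{lem:proper} for $\Phi$, and let
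\[
  \varphi:=\bigvee_{\Psi\in S}\Psi^*.
\]
By \eqref{eq:or}, we have $\M\vDash\varphi$ iff $\M\vDash\Psi^*$ for some $\Psi\in S$. This condition implies $\M\vDash\Phi$ by Claim~\ref{c1} and (a), and it follows from $\M\vDash\Phi$ by (b) and Claim~\ref{c2}.
\end{proof}

\begin{example}
On undirected graphs, consider the sentence
\[
  \Psi=\exists P\,\forall x_1\forall x_2\,(\neg Ex_1x_2\vee Px_1\vee\neg Px_2).
\]
Its witnesses are the unions of connected components, and
\[
  \Psi^*=\forall x_1\forall x_2\exists y_1\exists y_2\,
  \bigl((\neg Ex_1x_2\vee y_1=x_1\vee y_2=x_2)\wedge y_1\mid y_2\bigr).
\]
The witness $X(y_1)$ from Claim~\ref{c1} is proper here, since it is nonempty and misses $X(y_2)$. Together with Claim~\ref{c2}, this shows that $\Psi^*$ defines disconnectedness. But $\Psi$ holds in every graph, so Lemma~\ref{lem:proper} cannot be left out.
\end{example}

\begin{remark}
The sentence $\varphi$ has up to $3^n$ disjuncts. On models with at least two elements, one disjunct suffices if we borrow the label variables of \cite{Ronnholm19}. Obtain $\Psi$ from $\Phi$ by replacing each atom $P_i\vec t$ by $(P_i\vec t\wedge u_i\neq u)\vee v_i=u$, and quantifying the fresh variables $u,u_i,v_i$ existentially in front of $\delta$. For fixed values of these variables the replacement defines a relation, so $\Psi$ implies $\Phi$. Conversely, a witness $\vec A$ for $\Phi$ gives a proper witness for $\Psi$. Choose $v_i=u$ if $A_i=M^k$, choose $u_i=u\neq v_i$ if $A_i=\emptyset$, and in both cases replace $A_i$ by a singleton. Otherwise choose $u_i,v_i\neq u$. By Claims~\ref{c1} and~\ref{c2}, $\Phi$ is equivalent on these models to $\Psi^*$, whose length for fixed $k$ is at most quadratic in that of $\Phi$.
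\end{remark}

For completeness we add the converse translation, which is that of \cite{Ronnholm18}.

\begin{corollary}
The sentences of $\EXC[k]$ and of $\ESO[k]$ define the same classes of models.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:main}. Given an $\EXC[k]$-formula $\psi$, form the first order formula $\psi^\circ$ by replacing each occurrence of an atom $\vec t_1\mid\vec t_2$ by $R\vec t_1\wedge\neg R\vec t_2$, with a new symbol $R$ for each occurrence. By induction on $\psi$, we have $\M\vDash_X\psi$ iff $\M'\vDash_X\psi^\circ$ for some expansion $\M'$ of $\M$ by the new symbols. Literals are unchanged. For an exclusion atom, two sets are disjoint iff some relation contains the first and misses the second. For $\wedge$ and $\vee$, the two subformulas have no new symbol in common, so their expansions can be combined. For quantifiers, the available teams do not depend on the expansion. By flatness, a sentence $\psi$ is therefore equivalent to the $\ESO[k]$-sentence $\exists\vec R\,\psi^\circ$.
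\end{proof}


\section{Inclusion logic with strict semantics}\label{sec:inc}

Throughout this section the semantics is strict. R\"onnholm \cite{Ronnholm19} also translates $\ESO[k]$ to $\INC[k]$ under this semantics. He stores each relation and its complement in two tuples of variables, and makes their values disjoint by simulating an exclusion atom with inclusion atoms. We keep his treatment of $\delta$. However, Lemma~\ref{lem:proper} makes the label variables unnecessary, and a quantifier-free first order formula already gives the disjointness. As in \cite{GHK13,Ronnholm19}, we use the fact that each value of the universally quantified variables occurs in exactly one assignment.

\begin{theorem}[R\"onnholm \cite{Ronnholm19}]
Under strict semantics, every $\ESO[k]$-sentence has the same models as some $\INC[k]$-sentence.
\end{theorem}

\begin{proof}
By the last step of the proof of Theorem~\ref{thm:main}, it suffices to find, for each $\Psi=\exists P_1\dots\exists P_n\,\delta$, an $\INC[k]$-sentence $\Psi^\dagger$ that satisfies Claims~\ref{c1} and~\ref{c2} in place of $\Psi^*$. Take $k$-tuples $\vec z$, $\vec u_i^{\,+}$, $\vec u_i^{\,-}$, $\vec w_i^{\,+}$, $\vec w_i^{\,-}$ ($i\leq n$) of fresh variables, all distinct. Let $\vec u$ list all the $\vec u_i^{\,\pm}$, and let $\vec w$ list all the $\vec w_i^{\,\pm}$. For a subformula $\mu$ of $\delta$, obtain $\mu'$ by replacing the literals $P_i\vec t$ by $\vec t\subseteq\vec w_i^{\,+}$ and the literals $\neg P_i\vec t$ by $\vec t\subseteq\vec w_i^{\,-}$. Define
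\begin{align*}
  \eta&:=\bigwedge_{i\leq n}\Bigl(\vec w_i^{\,+}\neq\vec w_i^{\,-}\wedge
    \bigwedge_{e\in\{+,-\}}(\vec w_i^{\,e}=\vec z\,\vee\,\vec w_i^{\,e}=\vec u_i^{\,e})\Bigr),\\
  \Psi^\dagger&:=\exists\vec u\,\forall\vec z\,\exists\vec w\,(\eta\wedge\delta').
\end{align*}
The teams produced by this prefix are exactly the teams $X=\{s_{\vec a}:\vec a\in M^k\}$ on the variables $\vec u\vec z\vec w$ in which $s_{\vec a}(\vec z)=\vec a$ and $\vec u$ is constant.

Suppose that such a team $X$ satisfies $\eta\wedge\delta'$. We show that $\vec a\in X(\vec w_i^{\,e})$ implies $s_{\vec a}(\vec w_i^{\,e})=\vec a$. Let $\vec a=s_{\vec b}(\vec w_i^{\,e})$. By $\eta$, either $\vec a=\vec b$ and we are done, or $\vec a$ is the constant value of $\vec u_i^{\,e}$. In the latter case both values that $\eta$ allows for $s_{\vec a}(\vec w_i^{\,e})$ equal $\vec a$. Since $s_{\vec a}(\vec w_i^{\,+})\neq s_{\vec a}(\vec w_i^{\,-})$, it follows that $X(\vec w_i^{\,+})$ and $X(\vec w_i^{\,-})$ are disjoint.

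Let $A_i:=X(\vec w_i^{\,+})$ and $\M':=\M[\vec A/\vec P]$. Consider the teams $Z$ such that $Z(\vec w_i^{\,+})\subseteq A_i$ and $Z(\vec w_i^{\,-})\subseteq M^k\setminus A_i$ for all $i$. For these teams, $\M\vDash_Z\mu'$ implies $\M'\vDash_Z\mu$. This is immediate for literals. It follows for all $\mu$ by induction, since the condition on $Z$ is preserved by taking subteams and by quantifying variables of $\delta$. Taking $Z=X$ and $\mu=\delta$, we get $\M'\vDash\delta$ by flatness, as $X\neq\emptyset$. Hence $\M\vDash\Psi$.

Conversely, let $\vec A$ be a proper witness for $\Psi$, and let $\M':=\M[\vec A/\vec P]$. Put $A_i^+:=A_i$ and $A_i^-:=M^k\setminus A_i$. Give each $\vec u_i^{\,e}$ a constant value in $A_i^e$. Let $s_{\vec a}(\vec w_i^{\,e})$ be $\vec a$ if $\vec a\in A_i^e$, and that constant value otherwise. The resulting team $X$ satisfies $\eta$, and $X(\vec w_i^{\,e})=A_i^e$.

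For a team $Y$ on variables of $\delta$, let $X\times Y:=\{s\cup s':s\in X,\ s'\in Y\}$. We show by induction that $\M'\vDash_Y\mu$ implies $\M\vDash_{X\times Y}\mu'$. For literals we may assume $Y\neq\emptyset$, and then $(X\times Y)(\vec t\,)=Y(\vec t\,)$ and $(X\times Y)(\vec w_i^{\,e})=A_i^e$. Conjunction is immediate. A partition of $Y$ into $Y_1,Y_2$ gives a partition of $X\times Y$ into $X\times Y_1$ and $X\times Y_2$. For both quantifiers, we have $X\times(Y[F/x])=(X\times Y)[G/x]$ with $G(s\cup s'):=F(s')$. Taking $Y=\{\emptyset\}$ and $\mu=\delta$, we get $\M\vDash_X\delta'$. Hence $\M\vDash\Psi^\dagger$.
\end{proof}


\section{Conclusion}

To express an $\ESO[k]$-sentence in exclusion logic, the team does not have to carry the quantified relations through the formula. It is enough to record the tuples on which each literal is used, and to require that opposite literals are never used on the same tuple. The proof also gives a normal form that preserves arity. Every $\EXC[k]$-sentence is equivalent to a disjunction of sentences $\Q\,(\theta\wedge\varepsilon)$, where $\theta$ is quantifier-free and first order, and $\varepsilon$ is a possibly empty conjunction of $k$-ary exclusion atoms between tuples of variables. On models with at least two elements, one such sentence is enough.


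\end{document}
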